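\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{On the irrationality of $p$-adic zeta values:\\ a short proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lai, Lupu and Sprang showed that, for each prime $p\geqslant5$, some $p$-adic zeta value $\zeta_p(i)$ with $i$ odd and $3\leqslant i\leqslant c_p$ is irrational, where $c_p=p+O(p/\log p)$ is an explicit constant.
We give a short, self-contained proof with the same constant, by applying the product formula to the leading coefficient of an interpolation polynomial.
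No $p$-adic integration is used, and non-vanishing follows from a comparison of degrees.
\end{abstract}

\section{Introduction}

The arithmetic study of the Riemann zeta function $\zeta(s)$ at odd integers $s\geqslant3$ began with Ap\'ery's proof \cite{Ape1979} that $\zeta(3)\notin\Q$.
Ball and Rivoal \cite{BR2001} then showed that infinitely many of these values are irrational, and Zudilin \cite{Zud2001} located an irrational number among $\zeta(5),\zeta(7),\zeta(9),\zeta(11)$.
For the developments of 2026, including Fauzan's preprint on the irrationality of $\zeta(5)$, see \cite{FLSZ2026+}.

The same questions can be asked about the $p$-adic zeta values.
For a prime $p$ and an integer $i\geqslant2$, these are the $p$-adic limits
\begin{equation}\label{def_zeta}
\zeta_p(i)=\lim_{r\to\infty}\zeta\big(i-(p-1)p^r\big)\in\Q_p,
\end{equation}
which vanish for even $i$.
The irrationality of $\zeta_2(3)$ and $\zeta_3(3)$ is due to Calegari \cite{Cal2005} (see also \cite{Beu2008}), and that of $\zeta_2(5)$ to Calegari, Dimitrov and Tang \cite{CDT2020+} and to Lai, Sprang and Zudilin \cite{LSZ2025+}.
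Sprang \cite{Spr2020} carried the Ball--Rivoal theorem over to every prime $p$.
Kawashima and Po\"els \cite{KP2024+,KP2026+} have obtained linear independence criteria for $p$-adic Hurwitz zeta values.

Our subject is the following counterpart of Zudilin's result, in which $\psi=\Gamma'/\Gamma$ and $\gamma$ is Euler's constant.

\begin{theorem}[{Lai--Lupu--Sprang \cite[Theorem 1.1]{LLS2025}}]\label{main_thm}
Let $p\geqslant5$ be a prime, and put
\[
\varpi_p=\psi\Big(\frac1p\Big)+2p-1+\gamma+p\Big(\log p-\sum_{j=1}^p\frac1j\Big),
\qquad
c_p=p+\frac{p-1-\varpi_p}{\frac{p}{p-1}\log p-1-\log2}.
\]
Then $\zeta_p(i)\notin\Q$ for at least one odd integer $i$ with $3\leqslant i\leqslant c_p$.
\end{theorem}

We give a simpler proof of this theorem.
The series $f(t)=\sum_{i\geqslant2}\zeta_p(i)t^{i-1}$ satisfies a difference equation of step $p$.
So if its first few Taylor coefficients are rational at $0$, they are also rational at $p,2p,3p,\ldots$\,.
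We multiply $f$ by a suitable polynomial, interpolate the product at $0,p,\ldots,pn$, and show that the leading coefficient of the interpolation polynomial violates the product formula.
This simplifies three steps of \cite{LLS2025}.
\begin{enumerate}
\item \emph{Construction and $p$-adic estimate.}
The original proof uses Volkenborn integrals of primitives containing $p$-adic logarithms, $p$-adic Hurwitz zeta functions, and a Bernoulli functional on overconvergent functions.
We need none of these. Our $p$-adic estimate is a division with remainder (Lemma \ref{lem_padic}).
\item \emph{Non-vanishing.}
In \cite[\S6]{LLS2025}, the exact valuation of the linear forms is computed along a specially designed sequence of indices.
A leading coefficient is non-zero by definition.
We only need the degree to be nearly maximal infinitely often, and this holds because the difference equation has no rational solution (Lemma \ref{lem_degree}).
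\item \emph{Denominators.}
One count in a residue class (Lemma \ref{lem_arith}) takes the place of \cite[Lemmas 5.1--5.7]{LLS2025}.
It treats small primes, large primes and the constant term together.
\end{enumerate}
Beyond textbook formulas, we use only the von Staudt--Clausen theorem and the prime number theorem.

Several ingredients come from earlier work.
Our rational function $R_n$ is that of \cite{LLS2025}, up to rescaling and a monomial factor.
The step function $\phi$ and the use of Cauchy's estimate are also taken from there, and we arrive at the same final inequality.
That the zeros of such a rational function control the denominator of the constant term was observed in \cite[Lemma 2]{FSZ2019}.
The interpolation strategy goes back to the work of P\'olya \cite{Pol1915} and Gel'fond on integer-valued entire functions (see \cite{Wal2020+}, and \cite{HS1970} for $p$-adic versions), and Rivoal \cite{Riv2009} reproved Ap\'ery's theorem by interpolating the complex Hurwitz zeta function.
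The absence of rational solutions of a difference equation is also what gives the non-vanishing of Hankel determinants in \cite[\S5]{FLSZ2026+}.

We derive the difference equation in \S\ref{sec:Prelim}, set up the interpolation in \S\ref{sec:Rational}, and express the leading coefficient as a linear form in \S\ref{sec:LinearForms}.
Its denominator, its $p$-adic norm and its absolute value are bounded in \S\S\ref{sec:Arithmetic}--\ref{sec:Archimedean}, and the bounds are combined in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:Prelim}

Throughout, $p\geqslant5$ is a fixed prime, $|p|_p=1/p$, and
\[
\M_k:=\{m\in\Z : 1\leqslant m\leqslant pk,\ p\nmid m\}\qquad(k\geqslant0).
\]

\subsection{Bernoulli numbers}

Let $B_N$ be the Bernoulli numbers and $B_N(t)=\sum_j\binom NjB_{N-j}t^j$ the Bernoulli polynomials.
For $N\geqslant2$ one has $\zeta(1-N)=-B_N/N$ and $B_N(t+1)-B_N(t)=Nt^{N-1}$.
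The von Staudt--Clausen theorem gives $|B_N|_p\leqslant p$ for all $N$.
By \eqref{def_zeta}, for each $j\geqslant1$,
\begin{equation}\label{limit}
\frac{B_{N-j}}{j}\longrightarrow\zeta_p(j+1)\qquad\text{as } N=(p-1)p^r,\ r\to\infty.
\end{equation}
Hence $\zeta_p(j+1)=0$ for odd $j$, and
\begin{equation}\label{zeta_bound}
|\zeta_p(j+1)|_p\leqslant pj\qquad(j\geqslant1).
\end{equation}

\subsection{A difference equation}

By \eqref{zeta_bound}, the power series
\[
f(t):=\sum_{j\geqslant1}\zeta_p(j+1)\,t^j
\]
converges on $p\Z_p$.
It therefore has a Taylor expansion at each point of $p\Z_p$, which can be computed term by term.
Up to sign and an additive constant, $f$ is the logarithmic derivative of Morita's $p$-adic gamma function, and the next lemma is classical (cf.\ \cite[Chapter 7]{Rob2000}).
We include a direct proof.

\begin{lemma}\label{lem_difference}
For $t\in p\Z_p$ and every integer $k\geqslant0$,
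\[
f(t)=f(t-pk)-\sum_{m\in\M_k}\frac1{t-m}.
\]
\end{lemma}

\begin{proof}
Let $N=(p-1)p^r$ with $r\to\infty$, and put
\[
F_N(t):=\frac{B_N(t)-B_N}{N}=\sum_{j=1}^N\binom{N-1}{j-1}\frac{B_{N-j}}{j}\,t^j .
\]
The coefficient of $t^j$ has norm at most $pj$, uniformly in $N$.
By \eqref{limit} it tends to $(-1)^{j-1}\zeta_p(j+1)$, which equals $-\zeta_p(j+1)$ because both vanish for odd $j$.
Thus $F_N\to-f$ on $p\Z_p$.
Now pass to the limit in
\[
F_N(t)-F_N(t-pk)=\sum_{m=1}^{pk}(t-m)^{N-1}.
\]
The term $(t-m)^{N-1}$ tends to $0$ if $p\mid m$, and to $1/(t-m)$ otherwise, by Euler's theorem.
\end{proof}

\section{Rational functions}\label{sec:Rational}

Fix an integer $a\geqslant p$ and write $s:=a-(p-1)$.
Implied constants may depend on $p$ and $a$.
We say that two functions \emph{agree at} a point $c$ if their Taylor expansions at $c$ are congruent modulo $(t-c)^a$.

\begin{definition}
For $n\geqslant1$, let
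\[
P_n(t):=\prod_{m\in\M_n}(t-m),\qquad Q_n(t):=\prod_{j=0}^n(t-pj)^a,
\]
and let $A_n\in\Q_p[t]$ be the polynomial of degree less than $a(n+1)$ that agrees with $P_nf$ at $0,p,\ldots,pn$.
\end{definition}

The polynomial $A_n$ exists and is unique by the Chinese remainder theorem.
The following lemma is all that we need for non-vanishing.

\begin{lemma}\label{lem_degree}
The set $I:=\{n\geqslant2:\deg A_n\geqslant an\}$ is infinite.
\end{lemma}

\begin{proof}
Suppose that $\deg A_n<an$ for all $n\geqslant n_0$.
The polynomial $P_{n+1}/P_n$ has degree $p-1<a$.
So for $n\geqslant n_0$, both $A_{n+1}$ and $A_nP_{n+1}/P_n$ have degree less than $a(n+1)$.
Both agree with $P_{n+1}f$ at $0,p,\ldots,pn$, hence they are equal.

The rational function $g:=A_n/P_n$ is therefore independent of $n\geqslant n_0$.
Since $P_n$ has no zero in $p\Z$, we get $g(pk)=f(pk)$ for every $k\geqslant0$.
By Lemma \ref{lem_difference}, the equation
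\[
g(t-p)-g(t)=\sum_{m=1}^{p-1}\frac1{t-m}
\]
holds at $t=p,2p,\ldots$, and so it holds identically.
But the sum of the residues at all finite poles (in $\overline{\Q}_p$) is $0$ on the left and $p-1$ on the right, a contradiction.
\end{proof}

\section{Linear forms}\label{sec:LinearForms}

\begin{definition}
For $n\in I$, let $S_n\neq0$ be the leading coefficient of $A_n$.
Put
\[
h:=a(n+1)-1-\deg A_n,\qquad R_n(t):=\frac{t^hP_n(t)}{Q_n(t)}.
\]
The exponent $h$ depends on $n$, but $0\leqslant h<a$ by the definition of $I$.
\end{definition}

We now write $S_n$ as a linear form in $1$ and the $\zeta_p(i)$ with $i\leqslant a$ odd.

\begin{lemma}\label{lem_form}
For $n\in I$ we have $S_n=\sum_{k=0}^nS_{n,k}$, where
\[
S_{n,k}:=\Res_{t=pk}R_n(t)f_k(t),\qquad
f_k(t):=\sum_{\substack{3\leqslant i\leqslant a\\ i\ \mathrm{odd}}}\zeta_p(i)(t-pk)^{i-1}-\sum_{m\in\M_k}\frac1{t-m}.
\]
\end{lemma}

\begin{proof}
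The expansion of $t^hA_n/Q_n$ at infinity begins with $S_n/t$, so $S_n$ is the sum of its residues at $0,p,\ldots,pn$.
At $pk$, the function $f$ agrees with $f_k$ by Lemma \ref{lem_difference}, and hence $A_n$ agrees with $P_nf_k$.
As $Q_n$ vanishes there to order $a$, replacing $A_n$ by $P_nf_k$ does not change the residue.
\end{proof}

\section{Arithmetic properties}\label{sec:Arithmetic}

The hypothesis to be refuted is that there is an integer $b\geqslant1$ with
\begin{equation}\label{H}
b\,\zeta_p(i)\in\Z\quad\text{for all odd } i \text{ with } 3\leqslant i\leqslant a. \tag{H}
\end{equation}
Under \eqref{H} we have $R_nf_k\in\Q(t)$.
Then $S_{n,k}$ is a rational number, and we may compute it in any completion of $\Q$.
Writing $\{x\}=x-\lfloor x\rfloor$, we set
\[
\phi(x):=\max\big(0,\lfloor p\{x\}\rfloor-1\big),\qquad
\Delta_n:=\prod_{q^\nu\leqslant n}q^{\,a-\phi(n/q^\nu)},
\]
where $q$ runs over the primes and $\nu$ over the positive integers.
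Since $0\leqslant\phi\leqslant p-2$, the number $\Delta_n$ is an integer.

\begin{lemma}\label{lem_arith}
Assume \eqref{H}. Then $b\,n!^s\Delta_nS_n\in\Z[1/p]$ for all $n\in I$.
\end{lemma}

\begin{proof}
Fix a prime $q\neq p$ and $k\in\{0,\ldots,n\}$.
It is enough to show that $v_q(bS_{n,k})\geqslant-v_q(n!^s\Delta_n)$.
Define $L\geqslant0$ by $q^L\leqslant n<q^{L+1}$ and substitute $t=pk+q^Lu$, so that
\[
bS_{n,k}=\Res_{u=0}\frac{b\,q^L\,t^hP_n(t)f_k(t)}{Q_n(t)}.
\]
For $c\in\Z$, the polynomial $t-c=(pk-c)+q^Lu$ lies in $q^{w(c)}\Z[u]$, where
\begin{equation}\label{def_w}
w(c):=\min\big(v_q(pk-c),L\big)=\#\{1\leqslant\nu\leqslant L: c\equiv pk \bmod q^\nu\}.
\end{equation}
Put $\alpha:=\sum_{m\in\M_n}w(m)$ and $\beta:=\sum_{j=0}^nw(pj)$.

\emph{The numerator.}
We have $P_n(t)\in q^\alpha\Z[u]$.
For $m\in\M_k$, the same is true of $q^LP_n(t)/(t-m)$, because the factor $t-m$ has been replaced by $q^L$ and $L\geqslant w(m)$.
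By \eqref{H}, the whole numerator lies in $q^\alpha\Z[u]$.

\emph{The denominator.}
If $0\leqslant j\leqslant n$ and $j\neq k$, then $v_q(pk-pj)\leqslant L$.
So $q^{-w(pj)}(t-pj)$ has constant term prime to $q$ and is a unit of $\Z_q[[u]]$.
For $j=k$ this expression equals $u$.
Hence $1/Q_n(t)\in q^{-a\beta}u^{-a}\Z_q[[u]]$, and therefore $v_q(bS_{n,k})\geqslant\alpha-a\beta$.

\emph{The count.}
Let $1\leqslant\nu\leqslant L$ and $x=n/q^\nu$.
The class of $pk$ modulo $q^\nu$ contains at most $\lfloor x\rfloor+1$ of the numbers $0,p,\ldots,pn$.
It has at least $\lfloor px\rfloor=p\lfloor x\rfloor+\lfloor p\{x\}\rfloor$ consecutive members in $[1,pn]$.
Among $p$ or fewer consecutive members, at most one is divisible by $p$.
So the class contains at least $(p-1)\lfloor x\rfloor+\phi(x)$ elements of $\M_n$.
Summing over $\nu$, and using \eqref{def_w} and Legendre's formula $v_q(n!)=\sum_\nu\lfloor n/q^\nu\rfloor$, we obtain
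\[
\alpha-a\beta\geqslant-\sum_{\nu=1}^L\Big(s\Big\lfloor\frac n{q^\nu}\Big\rfloor+a-\phi\Big(\frac n{q^\nu}\Big)\Big)=-v_q(n!^s\Delta_n).\qedhere
\]
\end{proof}

\section{$p$-adic norm}\label{sec:p-adic}

\begin{lemma}\label{lem_padic}
For $n\in I$ we have $|S_n|_p\leqslant pa(n+1)$.
\end{lemma}

\begin{proof}
Write $P_nf=\sum_{j\geqslant1}u_jt^j$.
Since $P_n\in\Z[t]$, the bound \eqref{zeta_bound} gives $|u_j|_p\leqslant pj$.
The interpolation polynomial of $t^j$ is its remainder $T_j$ on division by $Q_n$.
An interpolation polynomial depends linearly on finitely many Taylor coefficients, and these can be computed term by term.
Thus $A_n=\sum_ju_jT_j$, coefficient by coefficient.

Let $D=a(n+1)$.
The monic polynomial $Q_n$ is congruent to $t^D$ modulo $p$, so $t^D\equiv pV\pmod{Q_n}$ for some $V\in\Z[t]$.
It follows that $T_j\in p^\nu\Z[t]$ with $\nu=\lfloor j/D\rfloor$.
Every coefficient of $u_jT_j$ therefore has norm at most $pj\cdot p^{-\nu}\leqslant pD(\nu+1)p^{-\nu}\leqslant pD$, and so does every coefficient of $A_n$.
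\end{proof}

\section{Archimedean properties}\label{sec:Archimedean}

It remains to bound the real numbers $|S_n|$ and $\Delta_n$.

\begin{lemma}\label{lem_arch}
Assume \eqref{H}. Then $n!^s|S_n|\leqslant n^{O(1)}(2/p)^{sn}$ for $n\in I$.
\end{lemma}

\begin{proof}
Fix $k\in\{0,\ldots,n\}$ and put
\[
W:=\prod_{\substack{0\leqslant j\leqslant n\\ j\neq k}}|pk-pj|=p^nk!\,(n-k)!\geqslant(p/2)^n\,n!.
\]
Round each $m\in\M_n$ to the adjacent multiple of $p$ that is farther from $pk$.
Each $pj$ with $0\leqslant j\leqslant n$ and $j\neq k$ arises exactly $p-1$ times, so $|P_n(pk)|\leqslant W^{p-1}$.

Now let $t$ lie on the complex circle $|t-pk|=1/2$.
For an integer $c\neq pk$ in $[0,pn]$, the numbers $\log|t-c|$ and $\log|pk-c|$ differ by at most $1/|pk-c|$, and these errors add up to $O(\log n)$.
Moreover $|t^h|\leqslant(pn+1)^a$ and $f_k(t)=O(n)$.
Hence, uniformly in $k$,
\[
|R_n(t)f_k(t)|\leqslant n^{O(1)}\frac{|P_n(pk)|}{W^a}\leqslant n^{O(1)}W^{-s}\leqslant n^{O(1)}\frac{(2/p)^{sn}}{n!^s}.
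\]
Integrating over the circle gives the same bound for $|S_{n,k}|$, and we sum over $k$.
\end{proof}

\begin{lemma}\label{lem_Delta}
We have $\varpi_p=\int_1^\infty\phi(x)x^{-2}\,\mathrm{d}x$, and $\log\Delta_n=(a-\varpi_p)n+o(n)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Write $\phi(x)=p\{x\}-\{px\}-1+\chi(x)$, where $\chi(x)=1$ if $\{x\}<1/p$ and $\chi(x)=0$ otherwise.
Rescaling the variable in the term $\{px\}$ gives
\[
\int_1^\infty\frac{p\{x\}-\{px\}}{x^2}\,\mathrm{d}x=p\int_1^p\frac{\{x\}}{x^2}\,\mathrm{d}x=p\Big(\log p+1-\sum_{j=1}^p\frac1j\Big).
\]
The standard series for $\psi$ gives
\[
\int_1^\infty\frac{\chi(x)-1}{x^2}\,\mathrm{d}x=\sum_{m\geqslant1}\Big(\frac1m-\frac1{m+1/p}\Big)-1=\psi\Big(\frac1p\Big)+\gamma+p-1.
\]
These two quantities add up to $\varpi_p$.

The function $G(y):=a-\phi(1/y)$ is bounded on $(0,1]$, and it is a step function on $[\varepsilon,1]$ for each $\varepsilon\in(0,1)$.
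Apply the prime number theorem, in the form $\sum_{q^\nu\leqslant x}\log q\sim x$, to each of these steps.
In the sum below, the terms with $q^\nu\leqslant\varepsilon n$ contribute $O(\varepsilon)$.
Letting $\varepsilon\to0$, we find
\[
\frac{\log\Delta_n}{n}=\sum_{q^\nu\leqslant n}G\Big(\frac{q^\nu}{n}\Big)\frac{\log q}{n}\longrightarrow\int_0^1G(y)\,\mathrm{d}y=a-\varpi_p.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
The number $\delta:=\frac p{p-1}\log p-1-\log2$ is positive, because $p^{p/(p-1)}>7>2e$ for primes $p\geqslant5$.
Since $\phi\leqslant p-2$, the integral in Lemma \ref{lem_Delta} shows that $\varpi_p\leqslant p-2$.
Thus $c_p>p$, and we may take $a=\lfloor c_p\rfloor$.

Suppose that the theorem is false, so that \eqref{H} holds.
For $n\in I$, Lemma \ref{lem_arith} shows that $\widehat S_n:=b\,n!^s\Delta_nS_n$ is a non-zero element of $\Z[1/p]$.
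Consequently
\[
|\widehat S_n|\cdot|\widehat S_n|_p\geqslant1.
\]
By Lemma \ref{lem_degree}, we may let $n\to\infty$ within $I$.
Lemmas \ref{lem_arch} and \ref{lem_Delta} bound the first factor, while Lemma \ref{lem_padic} and $v_p(n!)=n/(p-1)+O(\log n)$ bound the second:
\[
|\widehat S_n|\leqslant(2/p)^{sn}e^{(a-\varpi_p)n+o(n)},\qquad
|\widehat S_n|_p\leqslant p^{-sn/(p-1)+o(n)}.
\]
Taking logarithms and recalling that $a=p-1+s$, we obtain
\[
0\leqslant a-\varpi_p+s\log2-\frac{sp}{p-1}\log p=p-1-\varpi_p-s\delta.
\]
This says that $s\leqslant c_p-p$, that is, $a\leqslant c_p-1$, which contradicts $a=\lfloor c_p\rfloor$.
\end{proof}

\end{document}
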